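\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,hyperref}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BJ}{\mathbb{J}}
\newcommand{\Pop}{\mathrm{P}}
\newcommand{\Qop}{\mathrm{Q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
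\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Orthosymplectic $Q$-operators and completeness of the Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of the rational $\fosp(N|2m)$ spin chain in the vector representation for all $N,m$, all diagonal twists (including the periodic case), and nonresonant inhomogeneities. For twists with distinct eigenvalues, we construct the full family of Baxter $Q$-operators and prove the $QQ$-system proposed by Tsuboi. We then show that its polynomial solutions are in bijection with the joint eigenvectors of the transfer matrices.
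\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}
\

For rational $\gl(n|m)$ spin chains in the vector representation, the spectral problem has a complete algebraic answer. The $Q$-operators arise from superoscillator Lax matrices~\cite{FLMS} and obey a system of bilinear equations, the $QQ$-system~\cite{Ts1,KLV}. The polynomial solutions of this system label the eigenvectors. The last statement is the precise form of the completeness of the Bethe ansatz. It was proved in~\cite{MTV} for $\gl(n)$ and in~\cite{CLV} for $\gl(n|m)$.

Much less is available in the orthosymplectic type. The $R$-matrix appears in~\cite{AACFR}, the algebraic Bethe ansatz in~\cite{GM}, and the classification of finite-dimensional irreducible Yangian modules was completed in~\cite{HL}. For orthogonal and symplectic Lie algebras, some of the $Q$-operators and their BGG-type relations were obtained in~\cite{FKT}. The $QQ$-system of $\mathfrak{so}_{2n}$ was developed in~\cite{FFK,ESV}, and its completeness was conjectured in~\cite{ESV,EV}. For $\fosp(N|2m)$, Tsuboi~\cite{Ts2} proposed a $QQ$-system for the eigenvalues by folding a general linear one. Frassek and Tsymbaliuk~\cite{FT} constructed orthosymplectic superoscillator Lax matrices as a step towards $Q$-operators. They anticipated BGG-type functional relations, and pointed out that the orthosymplectic $QQ$-system still lacked a derivation from first principles.

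In this paper, we give such a derivation and prove completeness. Consider the chain $V^{\otimes L}$, where $V=\BC^{N|2m}$, with a diagonal twist $g$ and inhomogeneities $z_1,\dots,z_L$. Put $\kappa=\frac N2-m-1$. We call $g$ \emph{regular} if its eigenvalues are distinct. We call the inhomogeneities \emph{nonresonant} if
\begin{equation}\label{eq:nonres}
 z_i-z_j\notin\{1,\kappa\}\ \text{ for } i\ne j\,,\qquad\text{and also }\ z_i-z_j\ne\hf\ \text{ if $N$ is odd}\,.
\end{equation}
The homogeneous chain is nonresonant unless $N=2m+2$. We prove the following for all $N,m,L$.
\begin{enumerate}
\item For regular $g$ and arbitrary $z_i$, there are commuting polynomial $Q$-operators satisfying the whole folded $QQ$-system. The transfer matrices are expressed through them by an ordered product and by a BGG-type formula (Theorem~\ref{thm:QQ}).
\item For regular $g$ and nonresonant $z_i$, the polynomial solutions of this system are in bijection with the joint eigenvectors, taken up to scalars (Theorem~\ref{thm:complete}). The transfer matrices generate a maximal commutative algebra, for which we give generators and relations (Theorem~\ref{thm:regular}).
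\item For arbitrary $g$ and nonresonant $z_i$, the spectrum is characterized by explicit rank conditions (Theorem~\ref{thm:all}). This includes the periodic chain $g=1$, where $V^{\otimes L}$ need not be semisimple over the symmetry algebra.
\end{enumerate}
We make no completeness claim for resonant $z_i$, and we do not treat other quantum spaces.

The starting point is a formula that expresses the transfer matrices bilinearly through a single wave function. This is the Baker--Akhiezer function of the rational Ruijsenaars--Schneider system, whose relation to $\gl(n)$ chains was found in~\cite{AKLTZ,GZZ}. The rank conditions are modelled on Wilson's adelic Grassmannian~\cite{W} and resemble the constrained Toda hierarchies of~\cite{KZ}. Describing a spectrum by fusion identities at the points $z_i$ together with a closure relation is also a known idea; see~\cite{LCX} for $\mathfrak{sp}_4$ and~\cite{MNV} for $\gl(n|m)$. Ratios of difference operators were used for $\gl(n|m)$ in~\cite{HLM}, and self-dual differential analogues for orthosymplectic Gaudin models in~\cite{LM}. From~\cite{MTV,CLV} we take the strategy of working over symmetric functions of the $z_i$ and counting solutions in a limit.

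\subsection{Outline}
\

The paper is organized as follows.

\medskip\noindent
$\bullet$ In Section~\ref{sec:transfer}, we define the transfer matrices and express them through the wave function.

\medskip\noindent
$\bullet$ In Section~\ref{sec:rank}, we introduce the rank conditions. We prove a duality that exchanges the even and odd parts of the twist, and deduce a bound on the solutions.

\medskip\noindent
$\bullet$ In Section~\ref{sec:regular}, we treat regular twists. We show that the solutions form a smooth variety and identify its fibers with the spectra of the Bethe algebras.

\medskip\noindent
$\bullet$ In Section~\ref{sec:QQ}, we construct the $Q$-operators and prove the $QQ$-system and its completeness.

\medskip\noindent
$\bullet$ In Section~\ref{sec:all}, we pass to arbitrary twists by deforming every solution to a regular one.

\section{Orthosymplectic transfer matrices}\label{sec:transfer}

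In this section, we show that a single operator-valued polynomial determines all our transfer matrices.

\subsection{Setup}
\

Let $V$ be a superspace of dimension $(N|2m)$ with a homogeneous basis $v_1,\dots,v_{N+2m}$. Equip it with an even nondegenerate supersymmetric form that pairs $v_b$ with $v_{b'}$, where $b'=N+2m+1-b$. As in~\cite[\S3]{FT}, let $\Pop$ be the graded permutation of $V\otimes V$, and let $\Qop$ be the contraction followed by the insertion of the invariant tensor. Thus $\Pop\Qop=\Qop\Pop=\Qop$ and $\Qop^2=(2\kappa+2)\Qop$. We use three normalizations of the $R$-matrix:
\[
 R(x)=x(x+\kappa)+(x+\kappa)\Pop-x\Qop\,,\qquad
 \bar R(x)=\frac{R(x)}{x(x+\kappa)}\,,\qquad
 \hat R(x)=\frac{R(x)}{(x+1)(x+\kappa)}\,.
\]
They satisfy the Yang--Baxter equation, unitarity $\hat R(x)\hat R(-x)=1$, and crossing: the transpose of $\bar R(x)$ in one factor, with respect to the form, is $\bar R(-x-\kappa)$.

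A \emph{twist} is a matrix $g=\diag(\tau_b)$ with $\tau_{b'}=\tau_b^{-1}$, and with $\tau_b=1$ if $b=b'$. Set
\begin{equation}\label{eq:pq}
 p(t)=\prod_{b\ \mathrm{even},\ b\ne b'}(1-\tau_bt)\,,\qquad
 q(t)=q_0(t)\prod_{b\ \mathrm{odd}}(1-\tau_bt)\,,\qquad
 w(t)=\frac{q(t)}{p(t)}=\sum_{k\ge0}w_kt^k\,.
\end{equation}
Here the parity of $b$ is that of $v_b$, and $q_0=1-t^2$ for even $N$, $q_0=1+t$ for odd $N$. Let $\theta\in\{0,\hf\}$ be congruent to $\kappa$ modulo $\BZ$, and put $\vs=(-1)^{2\theta}$. Then
\begin{equation}\label{eq:wsym}
 \deg p-\deg q=2\kappa\,,\qquad w(1/t)=-\vs\,t^{2\kappa}w(t)\,.
\end{equation}

Let $\Sym^k\subset V^{\otimes k}$ be the supersymmetric power, which is the degree $k$ part of a superoscillator Fock space. On $\Sym^k\otimes V$, with the last factor labelled by $\bullet$, put $F=\sum_{j=1}^k(\Pop_{j\bullet}-\Qop_{j\bullet})$. We use the quadratic Lax matrix (cf.~\cite{R} and~\cite[\S5.4]{FT})
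\[
 \sL(x,y)=(x-1)(y-1)+\hf(F+1)(F+x+y+\kappa-2)\,.
\]
Fix $L\ge1$, and put $\cH=V^{\otimes L}$ and $\vp(x)=\prod_{i=1}^L(x-z_i)$. For $k\ge0$ and $y=x+k+\kappa$, define operators on $\cH$ by
\begin{equation}\label{eq:Tk}
 \sT_k(x)=\big(\str_{\Sym^k}-\str_{\Sym^{k-2}}\big)\,g\,\sL_1(x-z_1,y-z_1)\cdots\sL_L(x-z_L,y-z_L)\,.
\end{equation}
Set $T_k(x)=\sT_k(x)/\big(\vp(x)\vp(y-1)\big)$, and $\sT_k=0$ for $k<0$. One finds that $T_0=1$ and that
\[
 \sT_1(x)=\str_0\,g_0R_{01}(x-z_1)\cdots R_{0L}(x-z_L)
\]
is the usual transfer matrix. The \emph{Bethe algebra} $\fB$ is generated by the coefficients of all $\sT_k(x)$.

For nonresonant distinct $z_i$, define an operator-valued polynomial $\bh(x)$ modulo $\vp(x)$ by
\begin{equation}\label{eq:h}
 \bh(z_i)=\hat R_{i,i+1}(z_i-z_{i+1})\cdots\hat R_{iL}(z_i-z_L)\,g_i\,\hat R_{i1}(z_i-z_1)\cdots\hat R_{i,i-1}(z_i-z_{i-1})\,.
\end{equation}
If $\kappa\ne0$, then $\hat R(0)=\Pop$, so that $\bh(x)\equiv\sT_1(x)/\big(\vp(x+1)\vp(x+\kappa)\big)$. This formula defines $\bh$ when some $z_i$ coincide, which \eqref{eq:nonres} permits only for $\kappa\ne0$. Here and below, $\equiv$ denotes congruence modulo $\vp(x)$.

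\subsection{The wave function}
\

Let $h$ be a unit of $\BC[x]/(\vp)$, represented by a polynomial of degree $<L$. The map $Z\colon f\mapsto h(x)f(x+1)\bmod\vp$ is invertible on polynomials of degree $<L$. Hence there is a unique $\Psi(x,t)\in\BC(t)[x]$, monic of degree $L$ in $x$, such that
\begin{equation}\label{eq:Psi}
 \Psi(x,t)-t\,h(x)\Psi(x+1,t)=\vp(x)\Phi(x,t)\qquad\text{for some }\Phi\in\BC(t)[x]\,.
\end{equation}
It satisfies $\Psi(x,0)=\vp(x)$ and $\Psi(x,\infty)=\vp(x-1)$. For distinct $z_i$, we have
\begin{equation}\label{eq:first}
\begin{aligned}
 \frac{\Psi(x,t)}{\vp(x)}&=1+t\sum_i\frac{H_i}{x-z_i}+O(t^2)\,,& H_i&=\frac{h(z_i)\vp(z_i+1)}{\vp'(z_i)}\,,\\
 \frac{\Psi(x+1,1/t)}{\vp(x)}&=1+t\sum_i\frac{H'_i}{x-z_i}+O(t^2)\,,& H'_i&=\frac{\vp(z_i-1)}{h(z_i)\vp'(z_i)}\,.
\end{aligned}
\end{equation}
For $y-x\in\kappa+\BZ$, define
\begin{equation}\label{eq:kernel}
 \cT(x,y)=\Res_{t=0}\ \Psi(x,t)\Psi(y,1/t)\,t^{x-y+\kappa}\,w(t)\,\frac{dt}t\,.
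\end{equation}
This vanishes for $y-x<\kappa$, and equals $\vp(x)\vp(y-1)$ for $y-x=\kappa$. By \eqref{eq:Psi},
\begin{equation}\label{eq:rec}
\begin{gathered}
 \cT(z_i,y)=h(z_i)\cT(z_i+1,y)\,,\qquad \cT(x,z_i)=h(z_i)\cT(x,z_i+1)\,,\\
 \cT(x,x+k+\kappa)=w_kx^{2L}+O(x^{2L-1})\,.
\end{gathered}
\end{equation}
Similarly, for $\kappa\ne0$ and nonresonant $z_i$,
\begin{equation}\label{eq:hinv}
 h\equiv\frac{\cT(x,x+\kappa+1)}{\vp(x+1)\vp(x+\kappa)}\,,\qquad
 h^{-1}\equiv\frac{\cT(x-\kappa,x+1)}{\vp(x-1)\vp(x-\kappa)}\,.
\end{equation}
The coefficients of $\cT(x,x+k+\kappa)$ are polynomials in those of $\vp$ and $h^{\pm1}$. We may therefore substitute commuting operators for the coefficients of $h$.

\begin{Prop}\label{prop:formula}
For nonresonant $z_i$, the coefficients of $\bh$ commute, $\bh$ is invertible modulo $\vp$, and
\[
 \sT_k(x)=\cT(x,x+k+\kappa)\big|_{h=\bh}\,.
\]
Consequently, $\fB$ is commutative for all $z_i$.
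\end{Prop}

\begin{proof}
By continuity and \eqref{eq:hinv}, we may assume that the $z_i$ are generic.

First let $m=0$ and let $N$ be large. The $\bh(z_i)$ commute, being multiples of values of $\sT_1$. The difference of traces in \eqref{eq:Tk} is the trace over the space $\cS_k$ of traceless symmetric tensors. Since $\hf\bar R(1)$ is the projector onto $\cS_2$, the Yang--Baxter equation shows that
\[
 M_k(x)=\bar R_{1\bullet}(x)\bar R_{2\bullet}(x+1)\cdots\bar R_{k\bullet}(x+k-1)
\]
preserves $\cS_k\otimes V$. This space has three irreducible summands, on which $F$ equals $k$, $-1$, $-k-2\kappa$. The first summand is $\cS_{k+1}$.

We claim that $M_k(x)=\sL(x,y)/\big(x(y-1)\big)$ there, with $y=x+k+\kappa$. On the vectors $v_1^{\otimes k}\otimes v$ with $v\perp v_1$, both sides act as $1+F/x$. This settles the first two summands. The vector $v_1^{\otimes k}\otimes v_{1'}$ has a nonzero component in the third. The diagonal entries of $F$ and $F^2$ at this vector are $-k$ and $k^2+2\kappa k$, so both sides have diagonal entry $(x+\kappa-1)/(y-1)$. The claim follows.

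In particular, $M_{k-1}(1)$ has image $\cS_k$. So the residue at $x=0$ of $\bar R_{1\bullet}(x)M_{k-1}(x+1)$, acting on $V\otimes\cS_{k-1}\otimes V$, has image in $\cS_k\otimes V$. The difference $T_1(x)T_{k-1}(x+1)-T_k(x)$ is a trace over $(V\otimes\cS_{k-1})/\cS_k$, and hence is regular at $x=z_i$.

By crossing, the transpose of $M_{k-1}(1-k-\kappa)$ in $V$ is $M_{k-1}(1)$. The same argument thus shows that $T_{k-1}(x)T_1(x+k-1)-T_k(x)$ is regular at $x=z_i+1-k-\kappa$. By crossing and unitarity, the residues of $T_1$ at $z_i$ and $z_i-\kappa$ are $H_i$ and $H_i'$ of \eqref{eq:first}, with $h=\bh$. Hence the $\sT_k$ satisfy \eqref{eq:rec}. These relations determine $\sT_k$ from $\sT_{k-1}$ by interpolation at $2L$ distinct points. This proves the proposition for $m=0$ and large $N$.

For general $N,m$, each asserted identity is built from $\Pop$, $\Qop$, $g^{\pm1}$ by products and partial supertraces. Expand it in Brauer diagrams with $L$ strands, each strand carrying a power of $g$. A closed loop contributes $2\kappa+2$ or one of the numbers $\str g^j=\str g^{-j}$, $j\ge1$. The coefficients of the diagrams are therefore given by expressions independent of $N,m$. They are polynomial in $x$ and the $\str g^j$, and rational in $\kappa$ and the $z_i$, with denominators built from $z_i-z_j$, $z_i-z_j+1$, $z_i-z_j+\kappa$ for $i\neq j$.

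Take $m=0$ and $N$ large. A matrix entry in which the strands carry the indices $1,\dots,L$ (or their primes) singles out one underlying diagram, and records the powers of $g$ as a monomial in $\tau_1,\dots,\tau_L$. These variables and the finitely many $\str g^j$ that occur are algebraically independent. So every coefficient vanishes for infinitely many $\kappa$, hence identically.
\end{proof}

\section{Rank conditions and duality}\label{sec:rank}

In this section, we study the conditions on a scalar $h$ that will characterize the eigenvalues of $\bh$.

\subsection{Rank conditions}
\

A \emph{type} is a pair $(p,q)$ of polynomials with constant term $1$, such that the multiset of roots of each is invariant under inversion and $w=q/p$ has odd order at $t=-1$. We define $\kappa$ by the first equality in \eqref{eq:wsym}, and the second then holds. The pair \eqref{eq:pq} is a type. If $(p,q)$ is a type, so is $(q,p)$, with $\kappa$ replaced by $-\kappa$.

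Let $\mathcal X$ be the variety of monic polynomials $\vp$ of degree $L$ whose roots satisfy \eqref{eq:nonres}, where ``$N$ is odd'' now means $\theta=\hf$. For $\vp\in\mathcal X$, a unit $h$, and $a\in\BC^\times$, put
\begin{equation}\label{eq:K}
 K_a(x,y)=-\Res_{t=a}\ \Psi(x,t)\Psi(y,1/t)\,(t/a)^{x-y+\kappa}\,w(t)\,\frac{dt}t\ \in\ \BC[x,y]\,.
\end{equation}
We write $\rk K_a$ for its rank as an element of $\BC[x]\otimes\BC[y]$.

\begin{Def}\label{def:sol}
The pair $(\vp,h)$ is a \emph{solution of type $(p,q)$} if $\rk K_a\le\ord_ap$ for all $a\in\BC^\times$.
\end{Def}

By \eqref{eq:wsym}, the form in \eqref{eq:kernel} has residue $\vs\cT(y,x)$ at $t=\infty$, and
\begin{equation}\label{eq:sum}
 K_{1/a}(y,x)=\vs a^{2\kappa}K_a(x,y)\,,\qquad
 \cT(x,y)+\vs\cT(y,x)=\sum_aa^{x-y+\kappa}K_a(x,y)\,.
\end{equation}
Since $\Psi$ is monic, we also have
\begin{equation}\label{eq:lead}
 K_a(x,x+k+\kappa)=c_a(k)\,x^{2L}+O(x^{2L-1})\,,\qquad c_a(k)=-\Res_{t=a}\,(t/a)^{-k}w(t)\,\frac{dt}t\,.
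\end{equation}
Call a polynomial $f$ \emph{$a$-admissible} if $f(x)\equiv a\,h(x)f(x+1)$. Then $K_a$ is $a$-admissible in $x$ and $a^{-1}$-admissible in $y$.

A \emph{kernel} $E(x,y)$ is a sequence of polynomials $E(x,x+j)$, $j\in\theta+\BZ$, called its diagonals. Put $\nabla_xE=E(x,y)-h(x)E(x+1,y)$, and define $\nabla_y$ similarly. We call $E$ \emph{admissible} if $\nabla_xE$, $\nabla_yE$, $\nabla_x\nabla_yE$ are divisible on each diagonal by $\vp(x)$, $\vp(y)$, $\vp(x)\vp(y)$, respectively. For example, $\cT$ is admissible.

\begin{Lem}\label{lem:vanish}
Let $E(x,y)=\vs E(y,x)$ be an admissible kernel whose diagonals have degree $<2L$. If $E(x,x+\theta)\equiv0$, then $E=0$.
\end{Lem}

\begin{proof}
Let $\theta=\hf$. Admissibility gives $E(x+1,x+\hf)\equiv0$. By symmetry, $E(x,x+\hf)$ is then divisible by $\vp(x-\hf)$ as well as by $\vp(x)$, so it vanishes.

Let $\theta=0$. Admissibility gives $E(x+1,x+1)\equiv0$, so $E(x,x)=0$. Then $(\nabla_x\nabla_yE)(x,x)=-2h(x)E(x,x+1)$ is divisible by $\vp^2$, so $E(x,x+1)=0$.

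In both cases, two consecutive diagonals vanish. Suppose that the diagonals $j-1$ and $j$ vanish, and put $y=x+j$. Then $E(x,y+1)=(\nabla_xE)(x,y+1)$ is divisible by $\vp(x)$. Also $h(y)E(x,y+1)=-(\nabla_x\nabla_yE)(x,y)$ is divisible by $\vp(x)\vp(y)$. Hence $\vp(x)\vp(y)$ divides $E(x,y+1)$, which must vanish. Induction and symmetry finish the proof.
\end{proof}

\subsection{Duality}
\

Define an involution on the units of $\BC[x]/(\vp)$ by
\[
 h^*(x)\equiv-\frac{\vp(x-1)}{h(x)\vp(x+1)}\,.
\]
A star marks the objects attached to $h^*$ and the type $(q,p)$. Put $\rho(x)=1/\big(\vp(x)\vp(x-1)\big)$.

\begin{Lem}\label{lem:orth}
For $y-x\in\BZ$, the form $\Psi(x,t)\Psi^*(y,1/t)\,t^{x-y}\,dt/t$ has residue $\delta_{xy}\,\rho(x)^{-1}$ at $t=0$, and residue $0$ at every $a\in\BC^\times$.
\end{Lem}

\begin{proof}
We may assume that the $z_i$ are generic. Let $C_k(x)$ be the residue at $0$ for $y=x+k$. The claim about $C_k$ is clear for $k\le0$. For $k=1$ it follows from \eqref{eq:first}, since $(H_i^*)'=-H_i$. For $k\ge2$, the polynomial $C_k$ has degree $<2L$. By \eqref{eq:Psi} and induction, it vanishes at the $2L$ points $z_i$ and $z_i+1-k$, so it is zero.

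Exchanging $h$ with $h^*$ and $t$ with $1/t$, we see that the residue at $\infty$ is $-\delta_{xy}\,\rho^{-1}$. Thus the residues in $\BC^\times$ sum to zero. The one at $a$ is $a^{-k}$ times a polynomial in $x$ and $k$, so each of them vanishes.
\end{proof}

Let $D$ be the shift $f(x)\mapsto f(x+1)$, and identify a kernel $E$ with the operator $\sum_jE(x,x+j)D^j$. Write $\Psi(x,t)=\sum\Psi_j(x)t^j$ and $\Psi(x,1/t)=\sum\bar\Psi_j(x)t^j$ near $t=0$. Put $\psi=\sum\Psi_jD^j$ and $\bar\psi=\sum D^j\bar\Psi_j$. Then $\cT=\psi\,w(D)D^\kappa\bar\psi$. Lemma~\ref{lem:orth} says that $\psi\bar\psi^*=\psi^*\bar\psi=\rho^{-1}$, whence $\bar\psi\rho\psi^*=1$. Therefore
\begin{equation}\label{eq:inverse}
 \cT\rho\,\psi^*=\psi\,w(D)D^\kappa\,,\qquad \cT\rho\,\cT^*\rho=1\,.
\end{equation}
In agreement with Proposition~\ref{prop:formula}, we write
\[
 T=\sum_{k\ge0}T_k(x)D^k=\vp(x)^{-1}\,\cT\,\vp(x-1)^{-1}D^{-\kappa}\,,\qquad\text{so that}\quad T^{-1}=D^\kappa T^*D^{-\kappa}\,.
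\]

If the coefficients of a difference operator are regular at $x=\infty$, its \emph{symbol} is obtained by setting $x=\infty$ and $D=t$. Consider linearly independent functions $a_j^xf_j(x)$, $1\le j\le r$, with $f_j$ rational. They are annihilated by a unique operator $1+A_1(x)D+\dots+A_r(x)D^r$. It is a product of factors $1-(a_j^{-1}+O(x^{-1}))D$, so its symbol is $\prod_j(1-t/a_j)$. It is also a right factor of every polynomial in $D$ that annihilates these functions.

\begin{Prop}\label{prop:dual}
Let $(\vp,h)$ be a solution of type $(p,q)$. Then $(\vp,h^*)$ is a solution of type $(q,p)$. Moreover, $w$ has a pole of order at most $\rk K_a$ at each $a\in\BC^\times$.
\end{Prop}

\begin{proof}
Let $\cA$ be the operator attached as above to the span of the functions $x\mapsto a^xK_a(x,y)$. Its symbol $\tilde p=\prod_a(1-t/a)^{\rk K_a}$ divides $p$. By \eqref{eq:sum}, $\cA$ annihilates $\cT(x,y)+\vs\cT(y,x)$. Comparing supports, we find that
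\[
 \cB=\cA\,\cT\rho\,D^{-\kappa}
\]
is a polynomial in $D$ of degree at most $\deg\tilde p-2\kappa$. Its symbol $\tilde pw$ is thus a polynomial, and it divides $q$. This proves the second assertion.

Applying the first identity in \eqref{eq:inverse} to $t^x$ gives
\begin{equation}\label{eq:AB}
 w(t)\,\cA\big[\Psi(x,t)\,t^x\big]=\cB\big[\Psi^*(x+\kappa,t)\,t^x\big]\,.
\end{equation}
Multiply by $w(t)^{-1}\Psi^*(y,1/t)\,t^{-y}\,dt/t$ and take the residue at $a$. By Lemma~\ref{lem:orth}, $\cB$ annihilates the functions $x\mapsto a^xK_a^*(x+\kappa,y)$. Hence $(1-t/a)^{\rk K_a^*}$ divides the symbol of $\cB$.
\end{proof}

\subsection{A bound on the solutions}
\

The preceding arguments remain valid when $\vp$ and $h$ are defined over the field $\BF=\bigcup_n\BC((\ve^{1/n}))$, the type still being defined over $\BC$. To a disc with center $x_0\in\BF$ and radius $R\in|\BF^\times|$, $R\ge1$, attach the Gauss norm $\|\sum f_j(x-x_0)^j\|=\max|f_j|R^j$. It extends multiplicatively to $\BF(x)$, and it is invariant under shifts of $x$ by complex numbers.

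\begin{Lem}\label{lem:bound}
Let $(\vp,h)$ be a solution over $\BF$.

\noindent
(a) For each such norm, $\|T_k\|\le1$ and $\|K_a(x,x)\|\le\|\vp\|^2$.

\noindent
(b) If $\vp$ has integral coefficients and its reduction lies in $\mathcal X$, then $h^{\pm1}$ have integral coefficients.
\end{Lem}

\begin{proof}
(a) By \eqref{eq:sum}, the norms $\|T_k\|$ are bounded, because only $a\in\BC^\times$ occur. By Proposition~\ref{prop:dual}, the same is true for the coefficients of $T^{-1}$. All data are defined over a discretely valued subfield of $\BF$. Over such a field, the maximum of the norms of the coefficients is multiplicative on bounded series in $D$, since skew power series over the residue field form a domain. Both $T$ and $T^{-1}$ have constant term $1$, so both have norm $1$. The second bound follows, as $K_a(x,x)$ is a $\BC$-linear combination of diagonals of $\cT$.

(b) Use the unit disc around $0$. For $\kappa\ne0$, apply \eqref{eq:hinv}. For distinct $z_i$, \eqref{eq:first} gives
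\begin{equation}\label{eq:T1}
 T_1(x)=w_1+\sum_i\frac{H_i}{x-z_i}+\sum_i\frac{H_i'}{x-z_i+\kappa}\,.
\end{equation}
So for $\kappa=0$, the sum $H_i+H_i'$ is integral. Since $H_iH_i'$ is a unit, so is $H_i$.
\end{proof}

\section{The Bethe algebra for regular twists}\label{sec:regular}

In this section and the next, $g$ is regular. Thus $p$ and $q$ are coprime and have simple roots.

For a root $\alpha$ of $p$, the function $c_\alpha(k)=c_\alpha$ of \eqref{eq:lead} is a nonzero constant. By \eqref{eq:sum} and \eqref{eq:lead}, a solution determines monic $\alpha$-admissible polynomials $U_\alpha$ such that
\begin{equation}\label{eq:U}
 K_\alpha(x,y)=c_\alpha U_\alpha(x)U_{1/\alpha}(y)\,,\qquad \deg U_\alpha+\deg U_{1/\alpha}=2L\,.
\end{equation}
By Proposition~\ref{prop:dual}, it likewise determines polynomials $U^*_\beta$ for the roots $\beta$ of $q$.

\subsection{From eigenvalues to solutions}
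\

We begin in the regime of widely separated inhomogeneities.

\begin{Prop}\label{prop:nec}
Let $z_i=\zeta_i/\ve$, where the $\zeta_i$ are generic and $\ve\in\BC^\times$ is sufficiently small. Then $\bh$ has $\dim\cH$ distinct joint eigenvalues, and all of them are solutions of the type \eqref{eq:pq}.
\end{Prop}

\begin{proof}
The entries of $F$ are bilinear in superoscillators. For a product $u$ of $d$ entries, the diagonal matrix elements in the monomial basis are polynomials of degree $\le d$ in the occupation numbers. Hence $\sum_kt^k\str_{\Sym^k}(gu)$ is rational in $t$. Its finite poles lie at the points $\tau_b^{-1}$ with $b$ even, and have order $\le d+1$. The subtraction in \eqref{eq:Tk} multiplies this series by $1-t^2$. Note also that $\sL$ has total degree $2$ in $x,y,F$.

Let $h$ be a joint eigenvalue. Comparing with \eqref{eq:sum} for large $k$, we obtain the following.
\begin{itemize}
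\item $K_a=0$ unless $a=\tau_b^{-1}$ with $b$ even.
\item In that case, $K_a$ has total degree $\le2L$, and $\le2L-1$ if $b=b'$.
\end{itemize}

At $\ve=0$ we have $\bh(z_i)=g_i$. So the joint eigenvalues are simple, analytic in $\ve$, and labelled by sequences $(b_1,\dots,b_L)$. Fix such a sequence and an even index $b$. Put $a=\tau_b^{-1}$, $A=\{i:b_i=b\}$, and $A'=\{i:b_i=b'\}$. Since $\hat R(x)=1+(\Pop-\Qop-1)/x+O(x^{-2})$, we have
\[
 a\,h(z_i)=1+\ve\sum_{j\ne i}\frac{\delta_{b_j,b}-\delta_{b_j,b'}-1}{\zeta_i-\zeta_j}+O(\ve^2)\qquad\text{for } i\in A\,.
\]
Consider the $L$ linear conditions for $\tilde f(\ve x)$ to be $a$-admissible, where $\deg\tilde f\le L$. Divide those with $i\in A$ by $\ve$. At $\ve=0$, they say that $\tilde f=f\cdot\prod_{j\notin A}(x-\zeta_j)$, where $\deg f\le|A|$ and
\begin{equation}\label{eq:limit}
 f'(\zeta_i)=f(\zeta_i)\sum_{j\in A',\,j\ne i}\frac1{\zeta_i-\zeta_j}\qquad\text{for } i\in A\,.
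\end{equation}
Upper bounds on the dimensions of the solution spaces persist for small $\ve$. Put $\pi=\prod_{j\in A'}(x-\zeta_j)$.

Suppose that $b\ne b'$. Then \eqref{eq:limit} says that $(f/\pi)'$ vanishes at $|A|$ points which are generic with respect to $\pi$. If $|A|\ge|A'|$, these derivatives form a space of dimension $|A|$, so $f\in\BC\pi$. If $|A|\le|A'|$, the same count shows that there is no nonzero solution with $\deg f<|A|$.

Since $\rk K_a=\rk K_{1/a}$, we may assume that $|A|\ge|A'|$. Then the $a$-admissible polynomials of degree $\le L$ span at most a line, and all nonzero $a^{-1}$-admissible polynomials have degree $\ge L$. Expand $K_a$ using bases of admissible polynomials with distinct degrees. The bound on the total degree gives $\rk K_a\le1$.

Suppose that $b=b'$, so that $N$ is odd and $K_1$ is skew-symmetric. Write $f/\pi=c+\sum_{j\in A}r_j/(x-\zeta_j)$. Then \eqref{eq:limit} becomes $c+\sum_{j\ne i}r_j/(\zeta_i-\zeta_j)=0$ for $i\in A$. For even $|A|$, the skew-symmetric matrix $\big(1/(\zeta_i-\zeta_j)\big)$ is generically invertible, as one sees by letting the points collide in pairs. So nonzero $1$-admissible polynomials have degree $\ge L$.

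For odd $|A|$, the same matrix bordered by a column of $1$'s and a row of $-1$'s is generically invertible. So the solutions span at most a line, and no nonzero solution has $\sum r_j=0$. The two smallest degrees of $1$-admissible polynomials are therefore at least $L-1$ and $L+1$. In both cases, two distinct degrees have sum $\ge2L$. Hence $K_1=0$.
\end{proof}

The values of $z=(z_1,\dots,z_L)$ covered by Proposition~\ref{prop:nec} are Zariski dense. We use this to promote $U_\alpha$ and $U_\beta^*$ to operators.

Let $\mu_b$ be the operator on $\cH$ that counts the factors $v_b$ minus the factors $v_{b'}$. Its joint eigenspaces are the weight spaces. For fixed $k$ we have $\sL(x,y)=x(y-1)+xF+O(1)$, and so
\[
 \sum_kT_k(x)\,t^k=w(t)\Big(1+\frac1x\sum_b\frac{\mu_b\tau_bt}{1-\tau_bt}+O(x^{-2})\Big)\,.
\]
Thus the projectors onto the weight spaces lie in $\fB$. Compare the double poles in $t$ of the coefficient of $x^{-1}$, here and in the inverse series, with \eqref{eq:sum} and \eqref{eq:U}. For $b\ne b'$, this gives
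\begin{equation}\label{eq:deg}
 \deg U_{1/\tau_b}=L-\mu_b\quad(b\text{ even})\,,\qquad \deg U^*_{\tau_b}=L-\mu_b\quad(b\text{ odd})\,.
\end{equation}
The remaining polynomials $U^*_{\pm1}$ have degree $L$. So all degrees are constant on each weight space.

By \eqref{eq:sum}, the coefficients of $K_\alpha$ are fixed linear combinations of those of the diagonals of $\cT$. The same holds for $K^*_\beta$ and $\cT^*$. Expanding \eqref{eq:inverse} at $x=\infty$ expresses the coefficients of $\cT^*$ as polynomials in those of $\cT$ and $\vp$. Hence, on each weight space, the coefficients of $U_\alpha$ and $U^*_\beta$ are fixed polynomials in those of $\vp$ and the $\sT_k$. This defines $\mathbf U_\alpha,\mathbf U^*_\beta\in\fB[x]$ for all $z$, polynomially in $z$. By density, these operators and $\bh$ satisfy every algebraic identity that holds for all solutions.

\subsection{Smoothness of the space of solutions}
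\

In the rest of this section we arrange that $\kappa\ge0$, replacing $(p,q,h)$ by $(q,p,h^*)$ if necessary. Consider tuples $(\vp,h,(U_\alpha))$, where $\vp\in\mathcal X$, $h$ is a unit, and the $U_\alpha$ are monic with $\deg U_\alpha+\deg U_{1/\alpha}=2L$. Put
\begin{equation}\label{eq:E}
 E(x,y)=\cT(x,y)+\vs\cT(y,x)-\sum_\alpha c_\alpha\alpha^{x-y+\kappa}U_\alpha(x)U_{1/\alpha}(y)\,.
\end{equation}
Let $Y$ be the scheme defined by the equations
\begin{equation}\label{eq:Y}
 U_\alpha(x)\equiv\alpha\,h(x)U_\alpha(x+1)\,,\qquad
 \sum_\alpha c_\alpha\alpha^{\kappa-\theta}U_\alpha(x)U_{1/\alpha}(x+\theta)\equiv0\,.
\end{equation}
As $\kappa\ge0$, both $\cT(x,x+\theta)$ and $\cT(x+\theta,x)$ are multiples of $\vp(x)$. The last equation thus reads $E(x,x+\theta)\equiv0$, and Lemma~\ref{lem:vanish} gives $E=0$ at each point of $Y$. Hence the points of $Y$ are in bijection with the solutions of type $(p,q)$.

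\begin{Prop}\label{prop:smooth}
The scheme $Y$ is smooth of dimension $L$.
\end{Prop}

\begin{proof}
There are $(\deg p+2)L$ unknowns and $(\deg p+1)L$ equations. We show that the differentials of the equations are independent at every point of $Y$.

\medskip\noindent
\emph{Step 1: rewriting a linear relation.}
A \emph{family} $A$ consists of a rational function $A(t)$ and of extra components $A_\alpha$, all with values in $\BC(x)$. Multiplication by $t$ acts on $A_\alpha$ as $\alpha$. Put $\bar A(t)=A(1/t)$, $\bar A_\alpha=A_{1/\alpha}$, and
\[
 \langle A,B\rangle=(\Res_{t=0}+\Res_{t=\infty})\,A(t)B(t)\,t^{\kappa-\theta}w(t)\,\frac{dt}t-\sum_\alpha c_\alpha\alpha^{\kappa-\theta}A_\alpha B_\alpha\,.
\]
Then $\langle\bar A,\bar B\rangle=\vs\langle A,t^{2\theta}B\rangle$. Extend $\Psi$ and $\Phi$ to families satisfying \eqref{eq:Psi} by setting $\Psi_\alpha=U_\alpha$. We have $E(x,y)=\langle\Psi(x),t^{x-y+\theta}\bar\Psi(y)\rangle$.

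Write $\res$ for the sum of the finite residues in $x$. Every functional on $\BC[x]/(\vp)$ has the form $f\mapsto\res(\xi f/\vp)$ with $\deg\xi<L$. So a linear relation among the differentials is given by polynomials $\eta_\alpha,\xi$ of degree $<L$, and it reads
\begin{equation}\label{eq:rel}
 \res\big\langle\eta/\vp,\ \delta\Psi(x)-th\,\delta\Psi(x+1)-t\,\delta h\,\Psi(x+1)-\delta\vp\,\Phi\big\rangle+\res\langle\sigma,\delta\Psi\rangle=0\,.
\end{equation}
Here the last term is $\res\big(\xi\,\delta E(x,x+\theta)/\vp\big)$, so that
\[
 \sigma(x)=(\xi/\vp)(x)\,\bar\Psi(x+\theta)+\vs\,t^{2\theta}(\xi/\vp)(x-\theta)\,\bar\Psi(x-\theta)\,.
\]
The component $\eta(x,t)$ may be chosen freely, since \eqref{eq:Psi} holds identically. Let $S$ be the sum of the principal parts in $x$ of
\[
 \sigma(x)+(\eta/\vp)(x)-t\,(h\eta/\vp)(x-1)\,.
\]
As $1-tZ$ is invertible over $\BC(t)$, there is a unique $\eta(x,t)$ of degree $<L$ in $x$ with $S(x,t)=O(x^{-L-1})$. With this choice, $\delta\Psi(x,t)$ drops out of \eqref{eq:rel}. The independent variations $\delta U_\alpha$, $\delta h$, $\delta\vp$ then give
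\begin{equation}\label{eq:three}
 S_\alpha U_\alpha=O(x^{-1})\,,\qquad \langle\eta,t\Psi(x+1)\rangle\equiv0\,,\qquad \langle\eta,\Phi\rangle\equiv0\,.
\end{equation}

\medskip\noindent
\emph{Step 2: the functions $G_k=\langle S(x),t^k\Psi(x+k)\rangle$ vanish for all $k\in\BZ$.}
Put $a_k=\langle\eta(x),t^k\Psi(x+k)\rangle$, and define $G_k',a_k'$ in the same way with $\Phi$ in place of $\Psi$. We have
\[
 G_k=O(x^{-1})\,,\qquad G_k-h(x+k)G_{k+1}=\vp(x+k)G'_k\,.
\]
Since $E=0$, the term $\sigma$ contributes nothing to these pairings. Thus $G_k$ has the same principal parts as $(a_k/\vp)(x)-(ha_{k+1}/\vp)(x-1)$, and similarly for $G_k'$.

Suppose that $a_k\equiv a_{k+1}\equiv a'_k\equiv0$. By \eqref{eq:three}, this holds for $k=0$. Then $G_k=0$, and both $\vp(x-1)G_{k+1}$ and $\vp(x-1)G'_k$ are polynomials. The first has degree $<L$ and is divisible by $\vp(x+k)$. Hence both vanish, which gives our supposition for $k+1$. The same argument with $\vp(x)G_{k-1}$ and $\vp(x)G'_{k-1}$ gives it for $k-1$.

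\medskip\noindent
\emph{Step 3: an auxiliary kernel.}
For $y-x\in\theta+\BZ$, define
\[
 W(x,y)=\vp(x)\vp(x-1)\,(\Res_{t=0}+\Res_{t=\infty})\,S(x,t)\Psi^*(y,t)\,t^{y-x-\theta}\,\frac{dt}t\,.
\]
By Lemma~\ref{lem:orth}, $\sigma$ again contributes nothing. So, up to a polynomial kernel, $\rho(x)W$ equals $e(x,y)/\vp(x)-h(x-1)e(x-1,y)/\vp(x-1)$ for some polynomial kernel $e$. It follows that $W$ is polynomial and that $W(x,y)\equiv h^*(x)W(x+1,y)$. The same holds with $\Phi^*$ in place of $\Psi^*$. Thus $W$ is admissible for $h^*$, and its diagonals have degree $<2L$.

We claim that $W(x,y)=-\vs W(y,x)$. The function $S(x,0)$ has denominator $\vp$ and is $O(x^{-L-1})$, so $S(x,0)=0$. At $t=\infty$, the principal parts of $\sigma$ are $O(t^{2\theta-1})$. Hence $\eta=O(t^{2\theta-2})$ and $S=O(t^{2\theta-1})$ there. For $\theta=0$, this gives $W(x,x)=0$. For $\theta=\hf$, it gives
\begin{align*}
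 W(x,x+\hf)&=-\vp(x)\vp(x-1)\vp(x-\hf)\,S(x,\infty)\,,\\
 W(x+\hf,x)&=\vp(x)\vp(x+\hf)\vp(x-\hf)\,(\partial_tS)(x+\hf,0)\,.
\end{align*}
Reading off the poles at the roots of $\vp$ from $\sigma$, we find that both expressions are congruent to $-\xi(x)\vp(x-1)\vp(x-\hf)\vp(x+\hf)$. In either case, Lemma~\ref{lem:vanish} applies to $W(x,y)+\vs W(y,x)$ and proves the claim.

\medskip\noindent
\emph{Step 4: conclusion.}
Apply $\cA$ in the variable $y=x+k$ to the identities $G_k=0$. This kills the terms containing $U_\alpha$. By \eqref{eq:AB}, we find that $\cB$ annihilates $W(x,y+\kappa)$ as a function of $y$.

The residue theorem gives $W=\sum_aa^{y-x-\theta}W_a$ with $W_a\in\BC(x)[y]$. The symbol of $\cB$ is $q$, which has simple roots. So $W_a=0$ unless $q(a)=0$, and then $W_a=f_a(x)U_a^*(y)$. By Step~3, $f_a=\gamma_aU^*_{1/a}$ with $\gamma_a\in\BC$. But $\deg U^*_a+\deg U^*_{1/a}=2L$, while all diagonals of $W$ have smaller degree. Thus all $\gamma_a$ vanish, and $W=0$.

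If $S(x,t)$ had finite order $j\ge1$ at $t=0$, the diagonal $y-x=\theta-j$ of $W$ would be nonzero. Hence $S(x,t)=0$. Its principal parts at the roots of $\vp(x-1)$ give $\eta(x,t)=0$. Those at the roots of $\vp(x)$, taken at $t=0$, give $\xi(x)\vp(x+\theta-1)\equiv0$, so $\xi=0$. Finally, the identities $G_k=0$ now force $S_\alpha=0$, whence $\eta_\alpha=0$.
\end{proof}

\subsection{Counting the solutions}
\

\begin{Lem}\label{lem:count}
The morphism $Y\to\mathcal X$ is finite, and its generic fiber has length at most $(N+2m)^L$.
\end{Lem}

\begin{proof}
Consider an $\BF$-point of $Y$ lying over an integral point of $\mathcal X$. By Lemma~\ref{lem:bound}, $h^{\pm1}$ and $U_\alpha U_{1/\alpha}$ are integral. Hence so are the monic polynomials $U_\alpha$. The morphism is thus proper and affine, so it is finite.

Let $L=1$. Then $\Psi=x-z_1+th/(1-th)$ and $h^*=1/h$. If $h\ne\pm1$, then $\Psi(x,t)\Psi(y,1/t)$ has a simple pole at $t=1/h$, so $1/h$ must be a root of $pq$. If $h=\pm1$, the pole is double. In that case $h$ is not a root of $q$, nor, by duality, of $p$. This leaves at most $N+2m$ values of $h$. The fibers are reduced, since $Y$ is smooth and invariant under translations of $x$.

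For general $L$, it suffices to bound the fiber over the $\BF$-point $z_j=\zeta_j/\ve$, where the $\zeta_j\in\BC$ are distinct. Consider a point of this fiber. Lemma~\ref{lem:bound}(a) and \eqref{eq:T1}, applied on the unit disc around $z_j$, show that $h(z_j)$ is a unit.

The function $f=U_\alpha U_{1/\alpha}/\vp^2$ has norm $\le1$ on every disc of radius $\ge1$, and $f(\infty)=1$. We claim that $f$ has equally many zeros and poles in each closed unit disc. Otherwise, let $R>1$ be minimal such that this holds for all closed discs of radius $\ge R$. On those discs, $\|f\|=1$. Some open disc of radius $R$ contains more poles than zeros. Then $\|f\|>1$ on a slightly smaller disc, a contradiction.

Therefore $U_\alpha(x)=\prod_jU_{\alpha,j}(x-z_j)$, where the $U_{\alpha,j}$ are monic and integral, and $\deg U_{\alpha,j}+\deg U_{1/\alpha,j}=2$. The factors are coprime, so their coefficients serve as \'etale coordinates. Evaluate \eqref{eq:Y} at $x=z_j$. Divide the first equation by $\prod_{l\ne j}(z_j-z_l)^{\deg U_{\alpha,l}}$ and the second by $\prod_{l\ne j}(z_j-z_l)^2$. Modulo the maximal ideal, we obtain $L$ independent copies of the system for $L=1$. Hensel's lemma now gives the bound.
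\end{proof}

Let $Y_\vp$ denote the scheme-theoretic fiber of $Y$ over $\vp$. We can now prove the main result of this section.

\begin{Thm}\label{thm:regular}
Let $g$ be regular and let $z$ be nonresonant. Then $\fB\simeq\BC[Y_\vp]$, and $\cH$ is a free $\fB$-module of rank one. In particular, $\fB$ is maximal commutative, and the joint eigenvalues of $\bh$ are exactly the solutions of the type \eqref{eq:pq}. Each solution has a unique joint eigenvector of $\fB$, up to a scalar.
\end{Thm}

\begin{proof}
For $\kappa\ne0$, conjugation by $\hat R_{i,i+1}(z_i-z_{i+1})\Pop_{i,i+1}$ exchanges $z_i$ and $z_{i+1}$ in $\sT_1$, hence in $\bh$ and in all $\sT_k$. We may thus assume that equal $z_i$ are adjacent. Let $\Gamma$ be the stabilizer of $z$ in the symmetric group; it is trivial if $\kappa=0$. Let $\cO_z$ be the completed local ring at $z$. Then $\cO_z^\Gamma$ is the completed local ring of $\mathcal X$ at $\vp$.

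The operators above, combined with the transpositions of the variables, define a semilinear action of $\Gamma$ on $\cH\otimes\cO_z$. It is trivial on the fiber at $z$, because $\hat R(0)\Pop=1$. Averaging a basis of $\cH$ shows that $\mathcal M=(\cH\otimes\cO_z)^\Gamma$ is free over $\cO_z^\Gamma$, with fiber $\cH$.

The operators constructed after Proposition~\ref{prop:nec} satisfy \eqref{eq:Y} and commute with $\Gamma$. So $\mathcal M$ is a module over $\cO=\BC[Y]\otimes_{\BC[\mathcal X]}\cO_z^\Gamma$. By Proposition~\ref{prop:nec}, it generically has $\dim\cH$ distinct characters. By Lemma~\ref{lem:count}, these exhaust the generic fiber of $\cO$. Thus $\mathcal M$ has rank one on every component of $\operatorname{Spec}\cO$.

By Proposition~\ref{prop:smooth}, the semilocal ring $\cO$ is regular of dimension $L$. The module $\mathcal M$ has depth $L$. The Auslander--Buchsbaum formula now shows that $\mathcal M\simeq\cO$. Hence $\cH$ is the regular representation of $\BC[Y_\vp]$. This algebra is a complete intersection, so each of its local factors has a one-dimensional socle. This gives the statement about eigenvectors.

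It remains to identify $\BC[Y_\vp]$ with $\fB$. It contains $\fB$ by Proposition~\ref{prop:formula}, and $\fB$ contains the coefficients of the $U_\alpha$. For $\kappa\ne0$, it also contains those of $h^{\pm1}$, by \eqref{eq:hinv}. For $\kappa=0$, we have $\sum_\alpha c_\alpha U_\alpha(x)U_{1/\alpha}(x)=2\vp(x)\vp(x-1)$. Differentiating at $z_i+1$ shows that the $U_\alpha(z_i+1)$ generate the unit ideal of $\fB$. So $h(z_i)\in\fB$ by \eqref{eq:Y}.
\end{proof}

\section{$Q$-operators and the $QQ$-system}\label{sec:QQ}

In this section, we reformulate Theorem~\ref{thm:regular} in terms of $Q$-operators. We return to the type \eqref{eq:pq}.

\subsection{Self-dual $Q$-systems}
\

Let $\BJ$ be the set of roots of $pq$. Call $\alpha\in\BJ$ even and set $\epsilon_\alpha=1$ if $p(\alpha)=0$. Otherwise call it odd and set $\epsilon_\alpha=-1$. We write $f^\pm=f(x\pm\hf)$ and $I\alpha=I\cup\{\alpha\}$.

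A \emph{$Q$-system} is a family of monic polynomials $(Q_I)_{I\subset\BJ}$ such that, for all distinct $\alpha,\beta\notin I$,
\begin{align}
 (\alpha^\epsilon-\beta^\epsilon)\,Q_IQ_{I\alpha\beta}&=\alpha^\epsilon Q_{I\alpha}^+Q_{I\beta}^--\beta^\epsilon Q_{I\alpha}^-Q_{I\beta}^+&&\text{if }\epsilon_\alpha=\epsilon_\beta=\epsilon\,,\label{eq:bos}\\
 (\alpha-\beta)\,Q_{I\alpha}Q_{I\beta}&=\alpha\,Q_{I\alpha\beta}^+Q_I^--\beta\,Q_{I\alpha\beta}^-Q_I^+&&\text{if }\epsilon_\alpha=1,\ \epsilon_\beta=-1\,.\label{eq:fer}
\end{align}
We call it \emph{self-dual} if
\begin{equation}\label{eq:selfdual}
 Q_I=Q_{\BJ\setminus I^{-1}}\qquad\text{for all }I\subset\BJ\,.
\end{equation}
Up to conventions, this is the folding considered in~\cite{Ts2}: of $\gl(2n|2m+1)$ for $N=2n+1$, and of $\gl(2n|2m+2)$ for $N=2n$. Note that $Q_I\mapsto Q_{I^{-1}}$ turns self-dual $Q$-systems of type $(p,q)$ into those of type $(q,p)$.

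For polynomials $A,B$, put $r_A=A(x)/A(x-1)$ and
\[
 \ell_\alpha(A,B)=D^{-1/2}-\alpha^{-1}r_B^{-1}D^{1/2}r_A\,.
\]
Choose an ordering $\alpha_1,\alpha_2,\dots$ of $\BJ$, and put $I_j=\{\alpha_1,\dots,\alpha_j\}$. To a $Q$-system we attach
\begin{equation}\label{eq:Pi}
 \Pi=\Pi_1\Pi_2\cdots\Pi_{|\BJ|}\,,\qquad
 \Pi_j=\begin{cases}\ell_{\alpha_j}(Q_{I_{j-1}},Q_{I_j})^{-1}&\text{if $\alpha_j$ is even}\,,\\ \ell_{\alpha_j}(Q_{I_j},Q_{I_{j-1}})&\text{if $\alpha_j$ is odd}\,.\end{cases}
\end{equation}
This lies in the skew field of fractions of the ring of difference operators. Unless stated otherwise, we expand it in increasing powers of $D$. Let $\dagger$ be the anti-involution that fixes $x$ and inverts $D$.

\begin{Lem}\label{lem:Pi}
(a) The operator $\Pi$ does not depend on the ordering.

\noindent
(b) A $Q$-system is determined by $\Pi$ and $Q_\emptyset$.

\noindent
(c) A $Q$-system with $Q_\emptyset=\vp$ is self-dual if and only if $\cT'=\vp(x)\,\Pi\,\vp(x-1)$ satisfies $(\cT')^\dagger=-\vs\cT'$.
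\end{Lem}

\begin{proof}
(a) If $(\alpha-\beta)AG=\alpha B^+C^--\beta B^-C^+$, then comparing the three coefficients shows that $\ell_\beta(B,G)\ell_\alpha(A,B)=\ell_\alpha(C,G)\ell_\beta(A,C)$. Each of the relations \eqref{eq:bos}, \eqref{eq:fer} has this form. So adjacent elements of the ordering can be exchanged.

(b) Put $\epsilon_j=\epsilon_{\alpha_j}$ and $F_j(x)=Q_{I_j}\big(x+\hf(\epsilon_1+\dots+\epsilon_j)\big)$. Then $\Pi D^{-\kappa}$ is the ordered product of the operators $(1-\Lambda_jD)^{-\epsilon_j}$, where
\begin{equation}\label{eq:Lambda}
 \Lambda_j(x)=\alpha_j^{-1}\,\frac{F_j(x-\epsilon_j)F_{j-1}(x+\epsilon_j)}{F_j(x)F_{j-1}(x)}\,.
\end{equation}
Suppose that the $\Lambda_j$ of two systems differ by $\lambda_jx^{-s}+O(x^{-s-1})$, with not all $\lambda_j$ zero. Then the products differ at order $x^{-s}$ by $w(D)\sum_j\epsilon_j\lambda_jD/(1-D/\alpha_j)\ne0$. So $\Pi$ determines the $\Lambda_j$. These determine the $F_j$ recursively.

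(c) The polynomials $\tilde Q_I=Q_{\BJ\setminus I^{-1}}$ form a $Q$-system. Let $\tilde\Pi$ be its operator. We have $\ell_\alpha(A,B)^\dagger=-\alpha^{-1}r_A\,\ell_{1/\alpha}(B,A)\,r_B^{-1}$, and hence $\Pi^\dagger=-\vs\,r_{Q_\BJ}\tilde\Pi\,r_\vp^{-1}$. The condition on $\cT'$ is thus equivalent to $r_{Q_\BJ}\tilde\Pi=r_\vp\Pi$. Comparing the lowest terms, we see that this means $Q_\BJ=\vp$ and $\tilde\Pi=\Pi$. Now apply (b).
\end{proof}

\subsection{Construction of the $Q$-operators}
\

We shall use the determinant solution of the general linear $QQ$-relations, see~\cite{Ts1} and~\cite[\S2]{KLV}. In our notation it reads as follows. Suppose we are given $Q_\emptyset=\vp$, all $Q_\alpha$, and all $Q_{\alpha\beta}$ with $\alpha$ even and $\beta$ odd, subject to \eqref{eq:fer} for $I=\emptyset$. Put
\[
 f_\alpha(x)=\alpha^x\,\frac{Q_\alpha(x-\hf)}{\vp(x)}\,,\qquad
 f^*_\beta(x)=\beta^{-x}\,\frac{Q_\beta(x-\hf)}{\vp(x-1)}\,,\qquad
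 \Xi_{\alpha\beta}(x)=\frac{(\alpha/\beta)^x}{1-\beta/\alpha}\,\frac{Q_{\alpha\beta}(x)}{\vp(x)}\,.
\]
The assumed relation is then $\Xi_{\alpha\beta}(x)-\Xi_{\alpha\beta}(x-1)=f_\alpha(x)f^*_\beta(x)$. These data extend to a solution of \eqref{eq:bos}, \eqref{eq:fer} in rational functions. If $I$ has $s\ge0$ more even than odd elements, then
\begin{equation}\label{eq:det}
 Q_I(x-\tfrac s2)\ \propto\ \vp(x)\,\det\big[\,\Xi_{\alpha\beta}(x)\ \big|\ f_\alpha(x),\dots,f_\alpha(x-s+1)\,\big]\,.
\end{equation}
Here $\alpha$ and $\beta$ run over the even and odd elements of $I$, the rows are indexed by $\alpha$, and $\propto$ ignores a constant and an exponential factor. If $I$ has $s\ge0$ more odd than even elements, the right-hand side is $\vp(x-s)\det[\,\Xi_{\alpha\beta}(x-s)\,|\,f^*_\beta(x),\dots,f^*_\beta(x-s+1)\,]$, with rows indexed by $\beta$.

\begin{Thm}\label{thm:QQ}
Let $g$ be regular and let $z$ be arbitrary. There are operators $\bQ_I(x)\in\fB[x]$, $I\subset\BJ$, polynomial in $z$ and monic in $x$ on each weight space, with the following properties.

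\noindent
(a) They satisfy \eqref{eq:bos}--\eqref{eq:selfdual} with $\bQ_\emptyset=\vp$, and $\deg\bQ_{1/\tau_b}=L-\mu_b$ for $b\ne b'$.

\noindent
(b) The series $\sum_kT_k(x)D^{k+\kappa}$ equals the product \eqref{eq:Pi}. In particular, $T_1=\sum_j\epsilon_j\Lambda_j$, see \eqref{eq:Lambda}.

\noindent
(c) For all $k\in\BZ$, we have
\[
 \sT_k(x)+\vs\,\sT_{-k-2\kappa}(x+k+\kappa)=\sum_{\alpha\ \mathrm{even}}c_\alpha\,\alpha^{-k}\,\bQ_\alpha(x-\hf)\,\bQ_{1/\alpha}(x+k+\kappa-\hf)\,.
\]
\end{Thm}

\begin{proof}
First consider a solution $(\vp,h)$ with $z_i-z_j\notin\BZ$ for $i\ne j$. Put $Q_\alpha=U_\alpha^+$ for even $\alpha$, and $Q_\beta=(U^*_{1/\beta})^+$ for odd $\beta$. By admissibility and the definition of $h^*$, the function $f_\alpha f^*_\beta$ has opposite residues at $z_i$ and $z_i+1$. Hence \eqref{eq:fer} for $I=\emptyset$ has a polynomial solution $Q_{\alpha\beta}$. The residue of $\Xi_{\alpha\beta}$ at $z_i$ equals that of $f_\alpha f^*_\beta$.

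We check that \eqref{eq:det} has no poles. At $x=z_i$, all singular columns have residues proportional to the vector $(\alpha^{z_i}U_\alpha(z_i))_\alpha$. So the determinant has at most a simple pole there. At $x=z_i+j$ with $1\le j<s$, the only singular column is $f_\alpha(x-j)$. By admissibility, its residue is proportional to the value of the column $f_\alpha(x-j+1)$, so there is no pole. The second determinant is treated in the same way, reading its columns in the opposite order. We thus obtain a $Q$-system.

Next we show that $T'=\Pi D^{-\kappa}$ equals $T$. Order the even roots first. Then $\mathfrak aT'$ is a polynomial in $D$ of degree $\le\deg q$, where $\mathfrak a$ has order $\deg p$, has constant term $1$, and kills all $f_\alpha$. Thus $\mathfrak a=\vp^{-1}\cA\vp$. By the proof of Proposition~\ref{prop:dual}, $\mathfrak aT$ is also a polynomial of degree $\le\deg q$.

Now order the odd roots first. Then $(T')^{-1}\mathfrak c$ is a polynomial in $D$, where $\mathfrak c$ has symbol $q$ and $\mathfrak c^\dagger$ kills all $f_\beta^*$. Since $T^{-1}=D^\kappa\vp(x)^{-1}\cT^*\vp(x-1)^{-1}$, formula \eqref{eq:sum} for $\cT^*$ shows that $T^{-1}\mathfrak c$ is a polynomial too.

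Suppose that $T\ne T'$, and write the leading term of $T-T'$ at $x=\infty$ as $x^{-s}(wv)(D)$ with $v\in t\BC[[t]]$. By the last two paragraphs, $qv$ is a polynomial of degree $\le\deg q$, and $pv$ is a polynomial. As $p$ and $q$ are coprime, $v$ is constant, hence zero. This contradiction proves that $T=T'$.

By the proof of Proposition~\ref{prop:dual}, $\cT$ is a fraction whose expansion in $D^{-1}$ has kernel $-\vs\cT(y,x)$. This says that $\cT^\dagger=-\vs\cT$. So our $Q$-system is self-dual by Lemma~\ref{lem:Pi}(c).

Finally, once the degrees are fixed, \eqref{eq:bos} and \eqref{eq:fer} are unitriangular linear systems for the coefficients of $Q_{I\alpha\beta}$, because $\alpha\ne\beta$. So the coefficients of every $Q_I$ are fixed polynomials in those of $\vp,U_\alpha,U^*_\beta$. Substituting $\mathbf U_\alpha$ and $\mathbf U^*_\beta$ defines $\bQ_I$. By Proposition~\ref{prop:nec}, \eqref{eq:sum}, and \eqref{eq:deg}, the assertions hold for a Zariski dense set of $z$, and hence for all $z$.
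\end{proof}

\begin{Rem}
For even $N$, the system also contains the spinor $Q$-operators. Let $I$ contain exactly one element of each pair $\{\alpha,\alpha^{-1}\}\subset\BJ\setminus\{\pm1\}$, and nothing else. Then \eqref{eq:selfdual} and \eqref{eq:bos} give $Q_{I\cup\{1\}}=Q_{I\cup\{-1\}}$ and $Q_I^2=Q_{I\cup\{1\}}^+Q_{I\cup\{1\}}^-$. So all zeros of $Q_{I\cup\{1\}}$ have even order. Taking the square root at $x=\infty$ and using density, we obtain $\bS_I\in\fB[x]$ with
\[
 \bQ_{I\cup\{1\}}=\bS_I^2\,,\qquad \bQ_I=\bS_I^+\bS_I^-\,.
\]
If $I=J\alpha$ with $\alpha$ even, and $\tilde I=J\alpha^{-1}$, then also $\bQ_J=\bS_I\bS_{\tilde I}$. Indeed, by \eqref{eq:fer}, both $2\alpha\bS_I^+\bQ_J^-/\bS_I^-$ and $2\alpha\bS_{\tilde I}^-\bQ_J^+/\bS_{\tilde I}^+$ equal $(\alpha-1)\bQ_{J\cup\{1\}}+(\alpha+1)\bQ_{J\cup\{-1\}}$. Hence $\bQ_J/(\bS_I\bS_{\tilde I})$ is periodic, and so it equals $1$.
\end{Rem}

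\subsection{Completeness}
\

We now show that every polynomial solution occurs in the spectrum. No genericity is imposed on the roots of the $Q_I$.

\begin{Thm}\label{thm:complete}
Let $g$ be regular and let $z$ be nonresonant. Taking the eigenvalues of the $\bQ_I$ gives a bijection between the joint eigenvectors of $\fB$ in $\cH$, up to scalars, and the self-dual $Q$-systems with $Q_\emptyset=\vp$.
\end{Thm}

\begin{proof}
Passing to the type $(q,p)$ if necessary, we may assume that $\kappa\ge0$. Let $(Q_I)$ be a self-dual $Q$-system with $Q_\emptyset=\vp$, and put $U_\alpha=Q_\alpha^-$ for even $\alpha$. By Theorems~\ref{thm:regular} and~\ref{thm:QQ}, it suffices to show that the $U_\alpha$ determine $(Q_I)$, and that they extend to a unique point of $Y_\vp$.

By Lemma~\ref{lem:Pi}(c), the kernel $K(x,y)=\cT'(x,y)+\vs\cT'(y,x)$, a priori with rational diagonals, is the difference of the two expansions of $\cT'$. Ordering the even roots first, we see that $K$ is annihilated in $x$ by the operator $\cA$ attached to the functions $\alpha^xU_\alpha$. So $K=\sum_\alpha\alpha^{x-y+\kappa}U_\alpha(x)e_\alpha(y)$ with rational $e_\alpha$. By symmetry, $e_\alpha$ is a constant multiple of $U_{1/\alpha}$. Since $K(x,x+k+\kappa)=w_kx^{2L}+O(x^{2L-1})$ for $k>0$, we obtain
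\[
 K(x,y)=\sum_\alpha c_\alpha\alpha^{x-y+\kappa}U_\alpha(x)U_{1/\alpha}(y)\,,\qquad\deg U_\alpha+\deg U_{1/\alpha}=2L\,.
\]
As $\kappa\ge0$, the kernel $K$ determines $\cT'$. By Lemma~\ref{lem:Pi}(b), the $U_\alpha$ therefore determine $(Q_I)$.

The diagonal $K(x,x+\kappa)$ equals $\vp(x)\vp(x+\kappa-1)$ if $\kappa>0$, and twice that if $\kappa=0$. The diagonals strictly between $-\kappa$ and $\kappa$ vanish. This gives the second equation in \eqref{eq:Y}.

It also shows that the vectors $(U_\alpha(z_i))_\alpha$ and $(U_\alpha(z_i+1))_\alpha$ are nonzero. For $\kappa>0$, evaluate $K(x,x+\kappa)$ at $x=z_i-\kappa$ and $x=z_i+1$. For $\kappa=0$, use that its zeros are simple. Thus $(U_\alpha(x))_\alpha$ and $(\alpha U_\alpha(x+1))_\alpha$ are unimodular vectors over $\BC[x]/(\vp)$. Their $2\times2$ minors vanish by \eqref{eq:bos} for $I=\emptyset$. Hence they differ by a unique unit $h$, which gives the first equation in \eqref{eq:Y}.
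\end{proof}

\section{Arbitrary twists}\label{sec:all}

In this section, we remove the regularity assumption. A limit of eigenvalues is an eigenvalue, so the main task is to show that a degenerate twist has no additional solutions.

\subsection{Deformation of solutions}
\

\begin{Lem}\label{lem:deform}
Let $(\vp,h)$ be a solution of type $(p,q)$. Assume the following for each root $a$ of $p$, of multiplicity $r$.
\begin{itemize}
\item If $a\ne\pm1$, then $\rk K_a=r$.
\item If $a=\pm1$, then $\rk K_a\ge r-1$, and either $r$ is even, or $r=1$ and $\vs a^{2\kappa}=1$.
\end{itemize}
Let $\mathcal Q\ni q$ be an affine space of polynomials $q'$ such that each $(p,q')$ is a type with the same $\kappa$. Then $(\vp,h,q)$ is a limit of triples $(\vp',h',q')$, where $(\vp',h')$ is a solution of type $(p,q')$ and $q'$ lies in any prescribed dense Zariski open subset of $\mathcal Q$.
\end{Lem}

\begin{proof}
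Choose one root $a$ of $p$ from each pair $\{a,a^{-1}\}$. We first bound the total degree $d$ of $K_a$. Its top homogeneous part has rank $\le r$, so it has at most $r$ monomials. It therefore vanishes on $x=y$ to order at most $r-1$. By \eqref{eq:lead}, that order is at least $d-2L$. If $K_a$ is symmetric, the order is even. So $d\le M$, with $M$ as in the following table.
\[
\begin{array}{l|c|c|c|c}
 \text{case} & M & G & \dim B & e\\ \hline
 a\ne\pm1 & 2L+r-1 & GL_r & r(r+1)/2 & r(r+1)/2\\
 a=\pm1,\ \vs a^{2\kappa}=1,\ r=2n & 2L+r-2 & O_r & n^2 & n^2\\
 a=\pm1,\ \vs a^{2\kappa}=-1,\ r=2n & 2L+r-1 & Sp_r & n^2+n & n^2
\end{array}
\]
Here $B$ is a Borel subgroup of $G$. The number $e$ counts the monomials $(x+y)^i(x-y)^j$ with $i\ge2L$ and $i+j\le M$, where $j$ is even in the second row and odd in the third. Thus \eqref{eq:lead} amounts to $e$ equations on a polynomial of total degree $\le M$ with the symmetry required by \eqref{eq:sum}.

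We now construct a variety $\mathcal Z_a$ of factorizations of such polynomials. In the first row, write $K_a=\langle u(x),\tilde u(y)\rangle$, where $u=\sum u_jx^j$ has values in $\BC^r$ and $\tilde u=\sum\tilde u_jx^j$ has values in the dual space. The subspaces $\cF_j=\operatorname{span}\{u_i:i\ge j\}$ form a complete flag with repetitions, with $\cF_0=\BC^r$ and $\cF_{M+1}=0$. The pair $(u,\tilde u)$ lies in the linear space $\mathcal P$ of pairs with $u_j\in\cF_j$ and $\tilde u_j\in\cF_{M+1-j}^\perp$ for all $j$. This space has dimension $r(M+2)$.

In the other two rows, write $K_a=\langle u(x),u(y)\rangle$ for a nondegenerate symmetric or skew-symmetric form on $\BC^r$, with $\dim\cF_0=\rk K_a$. Then $\cF_i\perp\cF_j$ for $i+j>M$. Choose a Lagrangian subspace $\Lambda$ containing $\cF_j$ for all $j>M/2$. Put
\[
 \cF'_j=\Lambda+\cF_j\quad\text{for }0\le j\le M/2\,,\qquad \cF'_{M+1-j}=(\cF'_j)^\perp\,,
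\]
and $\cF'_{(M+1)/2}=\Lambda$ if $M$ is odd. Then $u$ lies in the linear space $\mathcal P$ of polynomials $\sum_{j=0}^{M+1}u_jx^j$ with $u_j\in\cF'_j$. This space has dimension $r(M+2)/2$. The subspaces $\cF'_j$ with $j>M/2$ form an isotropic flag with steps of dimension $\le1$. It reaches dimension $n$, or possibly only $n-1$ in the orthogonal case. Either way, its stabilizer has dimension $\dim B$.

In all three rows, every element of $\mathcal P$ gives a polynomial of total degree $\le M$, and a general element determines the flag. So the closure $\mathcal Z_a$ of $G\cdot\mathcal P$ has pure dimension $\dim\mathcal P+\dim G-\dim B$. By the table,
\begin{equation}\label{eq:dim}
 \dim\mathcal Z_a=\dim G+e+\nu L\,,
\end{equation}
where $\nu$ is the number of scalar components of $(u,\tilde u)$ or of $u$. In the remaining case $a=\pm1$, $r=1$, we have $K_a=u(x)u(y)$ with $\deg u\le L$. There we let $\mathcal Z_a$ consist of all such $u$, and \eqref{eq:dim} holds with $G=O_1$ and $e=\nu=1$.

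Consider tuples consisting of $\vp'\in\mathcal X$, a unit $h'$, a polynomial $q'\in\mathcal Q$, and a point of each $\mathcal Z_a$. The latter defines a polynomial $K'_a$, and we define $K'_{1/a}$ by \eqref{eq:sum}. Let $E$ be the difference of the two sides of the second identity in \eqref{eq:sum}, with $K'_a$ on the right. Let $\tilde Y$ be cut out by the following equations:
\begin{itemize}
\item for each $a$, the $e$ equations \eqref{eq:lead} for $K'_a$;
\item for each $a$, the $\nu L$ equations saying that $u$ is $a$-admissible and $\tilde u$ is $a^{-1}$-admissible;
\item the $L$ equations $E(x,x+\theta)\equiv0$.
\end{itemize}
By Lemma~\ref{lem:vanish}, $E=0$ on $\tilde Y$. So each point of $\tilde Y$ gives a solution of type $(p,q')$ with $K_a=K'_a$. By \eqref{eq:dim}, every component of $\tilde Y$ has dimension at least $L+\dim\mathcal Q+\sum_a\dim G$.

Our solution lifts to a point of $\tilde Y$. A fiber of $\tilde Y\to\mathcal X\times\mathcal Q$ involves only finitely many $h'$. Indeed, otherwise it would have an $\BF$-point with nonintegral $h'$, contrary to Lemma~\ref{lem:bound}(b). Near our point, the assumed lower bounds on the ranks persist, and so $K_a$ determines its factorization up to $G$. The fibers there have dimension at most $\sum_a\dim G$. Hence each component through our point dominates $\mathcal X\times\mathcal Q$, and the lemma follows.
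\end{proof}

\subsection{The spectrum}
\

We are ready to describe the spectrum for every twist.

\begin{Thm}\label{thm:all}
Let $g$ be any twist and let $z$ be nonresonant. A unit $h\in\BC[x]/(\vp)$ is a joint eigenvalue of $\bh$ on $V^{\otimes L}$ if and only if the polynomials \eqref{eq:K} satisfy
\[
 \rk K_a\le\ord_ap\qquad\text{for all }a\in\BC^\times\,.
\]
The corresponding eigenvalue of $\sT_k(x)$ is $\cT(x,x+k+\kappa)$, as given by \eqref{eq:kernel}.
\end{Thm}

\begin{proof}
The joint spectrum of $\bh$ depends continuously on $g$ and $z$. So an eigenvalue $h$ is a limit of eigenvalues for regular twists, and these are solutions by Theorem~\ref{thm:regular}. Replace the residue in \eqref{eq:K} by the integral over a fixed small circle around $a$. For the nearby regular twists, this integral has rank $\le\ord_ap$ as a function of $(x,y)$. The bound passes to the limit.

Conversely, let $(\vp,h)$ be a solution. We use induction on $\dim V$. Note that $p$ has even order at $\pm1$.

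Suppose first that $\rk K_a<\ord_ap$ for some $a\ne\pm1$, or that $\rk K_a\le\ord_ap-2$ for some $a=\pm1$. By the second assertion of Proposition~\ref{prop:dual}, $(1-at)(1-t/a)$ then divides both $p$ and $q/q_0$. After cancelling it, $(\vp,h)$ is a solution for a twist of $V'=\BC^{N-2|2m-2}$. By induction, $h$ is an eigenvalue on $(V')^{\otimes L}$.

In this situation, $g$ has the eigenvalue $a$ on an even and on an odd isotropic basis vector. The odd root vector $X\in\fosp(V)$ connecting them commutes with $g$ and satisfies $X^2=0$. Its cohomology on $V$ is $V'$. Taking cohomology is a symmetric tensor functor that preserves duals~\cite{DS}. It therefore carries $\Pop$, $\Qop$, $g$ and partial supertraces to those of $V'$. So the action of $\bh$ on $(V')^{\otimes L}$ is a subquotient of its action on $\cH$, and $h$ is an eigenvalue on $\cH$.

Otherwise, Lemma~\ref{lem:deform} applies. Take for $\mathcal Q$ the space of all polynomials $q$ of the form \eqref{eq:pq}. Since the spectrum is closed, we may assume that $q$ has simple roots and shares no root with $p$ other than $\pm1$. By Proposition~\ref{prop:dual}, $(\vp,h^*)$ is then a solution of type $(q,p)$ that satisfies the hypotheses of Lemma~\ref{lem:deform}. We apply that lemma again, now varying $p$, and dualize back. This exhibits $(\vp,h)$ as a limit of solutions for regular twists. Those are eigenvalues by Theorem~\ref{thm:regular}, and hence so is $h$.

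The last assertion is Proposition~\ref{prop:formula}.
\end{proof}

\begin{Rem}
For the periodic chain $g=1$, Theorem~\ref{thm:all} takes a particularly simple form. A unit $h$ is an eigenvalue if and only if there is a polynomial $K(x,y)$ of rank at most $N$ such that
\[
 \cT(x,x+k+\kappa)=K(x,x+k+\kappa)\qquad\text{for all large }k\,.
\]
For odd $N$, such a $K$ is skew-symmetric, so its rank is automatically at most $N-1=\ord_1p$.
\end{Rem}

\begin{thebibliography}{AACFR}

\bibitem[AACFR]{AACFR}
D.~Arnaudon, J.~Avan, N.~Cramp\'e, L.~Frappat, E.~Ragoucy,
{\em $R$-matrix presentation for super-Yangians $Y(osp(m|2n))$},
J.\ Math.\ Phys.\ {\bf 44} (2003), 302--308.

\bibitem[AKLTZ]{AKLTZ}
A.~Alexandrov, V.~Kazakov, S.~Leurent, Z.~Tsuboi, A.~Zabrodin,
{\em Classical tau-function for quantum spin chains}, arXiv:1112.3310.

\bibitem[CLV]{CLV}
D.~Chernyak, S.~Leurent, D.~Volin,
{\em Completeness of Wronskian Bethe equations for rational $\gl_{m|n}$ spin chains}, arXiv:2004.02865.

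\bibitem[DS]{DS}
M.~Duflo, V.~Serganova,
{\em On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[ESV]{ESV}
S.~Ekhammar, H.~Shu, D.~Volin,
{\em Extended systems of Baxter Q-functions and fused flags I: simply-laced case}, arXiv:2008.10597.

\bibitem[EV]{EV}
S.~Ekhammar, D.~Volin,
{\em Bethe algebra using pure spinors}, arXiv:2104.04539.

\bibitem[FFK]{FFK}
G.~Ferrando, R.~Frassek, V.~Kazakov,
{\em QQ-system and Weyl-type transfer matrices in integrable $SO(2r)$ spin chains}, arXiv:2008.04336.

\bibitem[FKT]{FKT}
R.~Frassek, I.~Karpov, A.~Tsymbaliuk,
{\em Transfer matrices of rational spin chains via novel BGG-type resolutions},
Commun.\ Math.\ Phys.\ {\bf 400} (2023), 1--82.

\bibitem[FLMS]{FLMS}
R.~Frassek, T.~Lukowski, C.~Meneghelli, M.~Staudacher,
{\em Oscillator construction of $\mathfrak{su}(n|m)$ Q-operators},
Nuclear Phys.\ B {\bf 850} (2011), 175--198.

\bibitem[FT]{FT}
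R.~Frassek, A.~Tsymbaliuk,
{\em Orthosymplectic superoscillator Lax matrices}, arXiv:2309.14199.

\bibitem[GM]{GM}
W.~Galleas, M.~Martins,
{\em $R$-matrices and spectrum of vertex models based on superalgebras},
Nuclear Phys.\ B {\bf 699} (2004), 455--486.

\bibitem[GZZ]{GZZ}
A.~Gorsky, A.~Zabrodin, A.~Zotov,
{\em Spectrum of quantum transfer matrices via classical many-body systems}, arXiv:1310.6958.

\bibitem[HL]{HL}
B.~Huang, K.~Lu,
{\em Finite-dimensional irreducible representations of the super Yangians of types $\mathsf B$ and $\mathsf D$}, arXiv:2612.03857.

\bibitem[HLM]{HLM}
C.~Huang, K.~Lu, E.~Mukhin,
{\em Solutions of $\gl_{m|n}$ XXX Bethe ansatz equation and rational difference operators},
J.\ Phys.\ A {\bf 52} (2019).

\bibitem[KLV]{KLV}
V.~Kazakov, S.~Leurent, D.~Volin,
{\em T-system on T-hook: Grassmannian solution and twisted quantum spectral curve}, arXiv:1510.02100.

\bibitem[KZ]{KZ}
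I.~Krichever, A.~Zabrodin,
{\em Toda lattice with constraint of type B}, Phys.\ D {\bf 453} (2023).

\bibitem[LCX+]{LCX}
G.-L.~Li, J.~Cao, P.~Xue, Z.-R.~Xin, K.~Hao, W.-L.~Yang, K.~Shi, Y.~Wang,
{\em Exact solution of the $sp(4)$ integrable spin chain with generic boundaries}, arXiv:1812.03618.

\bibitem[LM]{LM}
K.~Lu, E.~Mukhin,
{\em Bethe ansatz equations for orthosymplectic Lie superalgebras and self-dual superspaces},
Ann.\ Henri Poincar\'e {\bf 22} (2021).

\bibitem[MNV]{MNV}
J.~M.~Maillet, G.~Niccoli, L.~Vignoli,
{\em Separation of variables bases for integrable $gl_{\mathcal M|\mathcal N}$ and Hubbard models}, arXiv:1907.08124.

\bibitem[MTV]{MTV}
E.~Mukhin, V.~Tarasov, A.~Varchenko,
{\em Spaces of quasi-exponentials and representations of the Yangian $Y(\gl_N)$},
Transform.\ Groups {\bf 19} (2014), arXiv:1303.1578.

\bibitem[R]{R}
N.~Reshetikhin,
{\em Integrable models of quantum one-dimensional magnets with $O(n)$ and $Sp(2k)$ symmetry},
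Theoret.\ Math.\ Phys.\ {\bf 63} (1985), 555--569.

\bibitem[Ts1]{Ts1}
Z.~Tsuboi,
{\em Solutions of the $T$-system and Baxter equations for supersymmetric spin chains},
Nuclear Phys.\ B {\bf 826} (2010), 399--455.

\bibitem[Ts2]{Ts2}
Z.~Tsuboi,
{\em Folding QQ-relations and transfer matrix eigenvalues: towards a unified approach to Bethe ansatz for super spin chains},
Nuclear Phys.\ B {\bf 1005} (2024), Paper No.~116607.

\bibitem[W]{W}
G.~Wilson,
{\em Collisions of Calogero--Moser particles and an adelic Grassmannian},
Invent.\ Math.\ {\bf 133} (1998), 1--41.

\end{thebibliography}
\end{document}
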